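\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\bf Global boundedness for a chemotaxis--haptotaxis model with remodeling of non-diffusible attractant in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the system
$$
\left\{\begin{array}{l}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)-\xi\nabla\cdot(u\nabla w)+\mu u(1-u-w),\\
\tau v_t=\Delta v-v+u,\\
w_t=-vw+\eta w(1-u-w)
\end{array}\right.
$$
with zero-flux boundary conditions in a smooth bounded domain of $\R^N$, $N\ge2$, where $\tau,\mu,\eta>0$ and $\chi,\xi\ge0$. Solutions are known to be global and bounded for every $\mu>0$ if $N=2$. We prove this in higher dimensions, for arbitrary $\xi$, $\eta$ and smooth initial data, under conditions which involve only the chemotactic part of the model. It suffices that $\mu\ge N\chi/4$; or that $N=3$, $\tau=1$ and $\mu\ge0.2205\chi$, which is the best known condition for $w\equiv0$; or that $N\le4$, $\mu>0$ is arbitrary and $\tau\ge\tau_0(\chi/\mu)$. For $N\le4$ and all parameters we show that $w\le C(1+u)^{-\gamma}$, and that a solution can be unbounded only if a Liouville theorem fails for the system without haptotaxis.
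\end{abstract}

\section{Introduction}

Chemotaxis is the migration of cells along the gradient of a diffusible chemical. If the cells produce this chemical and proliferate logistically, the model of Keller and Segel \cite{KS} reads
\begin{equation}\label{KS}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+\mu u(1-u),\qquad \tau v_t=\Delta v-v+u .
\end{equation}
In the plane, every $\mu>0$ prevents blow-up (Osaki et al.\ \cite{OTYM}). In convex domains of $\R^N$, the condition $\mu>N\chi/4$ is sufficient, as shown by Winkler \cite{W} for $\tau=1$ and by Jiang \cite{Jiang} for all $\tau>0$. Fuest \cite{Fuest} recently gave an algebraic criterion, the existence of a \emph{good triple}, which yields the condition $\mu\ge0.2205\chi$ for $N=3$ and $\tau=1$. For the parabolic--elliptic analogue in $\R^3$, blow-up occurs whenever $\mu<\chi/3$ (Liu, Wang and Zhou \cite{LWZ}). For $\tau>0$ and $N\ge3$ the exact threshold is unknown.

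To describe cancer invasion, Chaplain and Lolas \cite{CL} coupled \eqref{KS} to an immobile tissue, which attracts the cells and is both degraded and rebuilt:
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)-\xi\nabla\cdot(u\nabla w)+\mu u(1-u-w),& x\in\Omega,\ t>0,\\
\tau v_t=\Delta v-v+u,& x\in\Omega,\ t>0,\\
w_t=-vw+\eta w(1-u-w),& x\in\Omega,\ t>0,\\
\partial_\nu u-\chi u\partial_\nu v-\xi u\partial_\nu w=\partial_\nu v=0,& x\in\partial\Omega,\ t>0,\\
(u,v,w)(x,0)=(u_0,v_0,w_0)(x),& x\in\Omega.
\end{array}\right.
\end{equation}
Here $u$, $v$ and $w$ are the densities of the cells, the enzyme and the tissue.

If $\eta=0$, a one-sided estimate for $\Delta w$ is available, and it leads to boundedness for large $\mu$ in three dimensions (Cao \cite{Cao}). For $\eta>0$ this estimate is lost. In the plane, Tao and Winkler \cite{TW14} obtained global solutions for $\tau=0$, and Pang and Wang \cite{PW17} for $\tau=1$ and large $\mu$. Zheng \cite{Z} proved global boundedness for all $\mu>0$; see also Pang and Wang \cite{PW18} and Jin \cite{Jin18} for results in dimensions two and three. The three-dimensional theorem of \cite{PW18} requires convexity and smallness assumptions. Other work treats sublinear signal production \cite{TW19}, nonlinear diffusion \cite{Jin24}, or planar variants without proliferation \cite{JX,MX}. For $N\ge3$ we know of no result on \eqref{P} which covers all data under a condition not involving $\xi$, $\eta$ and $w_0$.

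The obstacle appears in the evolution of $\int_\Omega e^{\xi w}a^p$, where $a=ue^{-\xi w}$. It contains the term
$$\int_\Omega\big((p-1)\xi\eta w-p\mu\big)e^{2\xi w}a^{p+1}.$$
In the plane one may take $p$ close to $1$, as in \cite{Z}, but in general one needs $p>N/2$. We show instead that the tissue has already been consumed wherever $u$ is large.

Throughout, $\Omega\subset\R^N$ is a smooth bounded domain, not necessarily convex, and for some $\vartheta\in(0,1)$
\begin{equation}\label{data}
N\ge2,\quad \tau,\mu,\eta>0,\quad\chi,\xi\ge0,\quad 0\le u_0,v_0,w_0\in C^{2+\vartheta}(\bar\Omega),\quad \partial_\nu u_0=\partial_\nu v_0=\partial_\nu w_0=0 .
\end{equation}

\begin{theorem}\label{T1}
Assume \eqref{data} and one of the following conditions:
\begin{itemize}
\item[\rm(A1)] $\mu\ge N\chi/4$;
\item[\rm(A2)] $\chi>0$, and $\mu\ge\mu_0\chi$ for some $\mu_0$ admitting an $(N,\tau,p,\mu_0)$-good triple with $p>N/2$ (see \eqref{good}); this holds in particular if $N=3$, $\tau=1$ and $\mu\ge0.2205\chi>0$;
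\item[\rm(A3)] $N\le4$ and $\tau\ge\tau_0$, where $\tau_0$ is a constant depending only on $\chi/\mu$;
\item[\rm(A4)] $N=2$.
\end{itemize}
Then \eqref{P} has a unique global classical solution, and
$$\sup_{t>0}\big(\|u(t)\|_{L^\infty(\Omega)}+\|v(t)\|_{W^{1,\infty}(\Omega)}+\|w(t)\|_{L^\infty(\Omega)}\big)<\infty .$$
\end{theorem}

Theorem \ref{T1} follows from a reduction to the system without haptotaxis. For $z=(x,t)$ let $Q_r(z)$ be the part of $B_r(x)\times(t-r^2,t)$ which lies in the space-time domain under consideration. A \emph{critical ancient solution} is a smooth solution of
\begin{equation}\label{anc}
U_t=\Delta U-\chi\nabla\cdot(U\nabla V)-\mu U^2,\qquad\tau V_t=\Delta V+U\qquad\text{in }\R^N\times(-\infty,0)
\end{equation}
such that $U\ge0$, the functions $U$ and $\nabla V$ are bounded, and
\begin{equation}\label{crit}
\sup_{z,\ R>0}R^{2-N}\iint_{Q_R(z)}\big(U^2+|\nabla V|^4\big)<\infty .
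\end{equation}

\begin{theorem}\label{T2}
Assume \eqref{data}, and let $N\le4$ or one of {\rm(A1), (A2)} hold. Let $(u,v,w)$ solve \eqref{P} on its maximal interval $(0,T_{\max})$. Then there are $C,\gamma>0$ such that
$$\iint_{Q_r(z)}u^2\le Cr^{N-2}\qquad\text{and}\qquad w(z)\le C(1+u(z))^{-\gamma}$$
for all $z\in\bar\Omega\times(0,T_{\max})$ and $r\le1$. Moreover, either $T_{\max}=\infty$ and $u$ is bounded, or \eqref{anc} has a critical ancient solution with $U\not\equiv0$.
\end{theorem}

\begin{remark}
(i) Case (A4) is the theorem of \cite{Z}. Case (A3) extends it, with $\mu>0$ still arbitrary, to $N=3,4$ for large $\tau$. Case (A1) contains the haptotaxis-only system ($\chi=0$) for all $\mu>0$ and all $N$.

(ii) Cases (A1) and (A2) carry the criteria of \cite{Jiang,Fuest} over to \eqref{P} without loss. Case (A3) appears to be new even for $w\equiv0$. By \cite[Proposition 7.3]{Fuest}, good triples cannot reach $\mu\le\chi/5$ for $N=3$, whatever $\tau$ is.

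(iii) The value $0.2205$ rests on the computer-assisted verification in \cite{Fuest}, where $0.3$ is verified by hand. Nothing else here depends on computation.

(iv) We do not determine the exact threshold for $\mu$. Nor do we prove that a nontrivial critical ancient solution gives rise to an unbounded solution of \eqref{KS}.
\end{remark}

The reduction to a Liouville theorem by rescaling goes back to Gidas and Spruck \cite{GS}. Shi, Wang and Yang \cite{SWY1,SWY2} recently used scale-invariant Morrey quantities, $\varepsilon$-regularity and a depletion mechanism for chemotaxis with a diffusing consumed signal, and Lemmata \ref{eps}--\ref{depl} below are related in spirit. In our case the consumed quantity does not diffuse, so $e^{\xi w}$ has to be treated as a merely bounded coefficient.

The paper is organized as follows. Section 2 contains local existence and the basic local estimates. In Section 3 we prove the Morrey bound, then the depletion of the tissue, and finally the Liouville theorems which yield Theorem \ref{T1}.

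\section{Preliminaries}

The constants $C,c>0$ may depend on $\Omega$, the parameters and the data, but not on the point, scale or time considered. As in \cite{TW14,PW17,Z} we put $\rho=e^{\xi w}$ and $a=u/\rho$. We also put $g=1+v+|\nabla v|$.

\begin{lemma}\label{loc}
There are $T_{\max}\in(0,\infty]$ and a unique nonnegative solution of \eqref{P} which belongs to $C^{2+\vartheta,1+\vartheta/2}(\bar\Omega\times[0,T])$ for all $T<T_{\max}$. It satisfies $w\le\max\{1,\|w_0\|_{L^\infty}\}$ and
\begin{equation}\label{mass}
\int_\Omega u(t)+\int_{(t-1)_+}^t\int_\Omega u^2\le C\qquad\text{for }t<T_{\max}.
\end{equation}
If $u$ is bounded, then $T_{\max}=\infty$ and $g$ is bounded.
\end{lemma}

\begin{proof}
The equation for $u$ is equivalent to $\partial_\nu a=0$ together with
\begin{equation}\label{aeq}
a_t-\Delta a=(\xi\nabla w-\chi\nabla v)\cdot\nabla a-\chi a(\Delta v+\xi\nabla w\cdot\nabla v)+a\big(\mu(1-u-w)-\xi w_t\big).
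\end{equation}
Fix $q$ with $1-\frac{N+2}q>\vartheta$. Given $(\tilde a,\tilde w)$ near $(a_0,w_0)$ in $C([0,T];C^1(\bar\Omega))^2$, solve the second equation of \eqref{P} for $v\in W^{2,1}_q$. Then insert $(\tilde a,v,\tilde w)$ into the right-hand sides of the third equation and of \eqref{aeq}, and solve for $w$ and $a$. By parabolic $L^q$ theory and the embedding of $W_q^{2,1}$ into $C^{1+\vartheta,(1+\vartheta)/2}$ (see \cite{LSU}), this map is a contraction for small $T$, depending on the $C^{2+\vartheta}$ norms of the data.

At the fixed point, the ODE shows that $w$ and $\nabla w$ are H\"older continuous and that $\partial_\nu w=0$. Schauder theory then gives the stated regularity of $v$ and $a$, and the ODE gives that of $w$. The pointwise bounds follow by comparison, and \eqref{mass} follows from $\frac d{dt}\int u+\mu\int u^2\le\mu\int u$.

If $u$ is bounded, then so is $g$, by semigroup estimates. Suppose that also $T_{\max}<\infty$. Maximal regularity \cite{HP}, applied to $(1-\Delta)^{-1/2}u$, gives
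$$\int_0^t\|\nabla u\|_{L^q}^q\le C+C\int_0^t\|\nabla w\|_{L^q}^q\qquad(t<T_{\max}).$$
As $|\nabla w_t|\le C(1+|\nabla u|+|\nabla w|)$, Gronwall's lemma bounds $\|\nabla w(t)\|_{L^q}$. Now \eqref{aeq} is a linear equation with lower-order coefficients in $L^q$, so $a\in W^{2,1}_q(\Omega\times(0,T_{\max}))$. As above, the $C^{2+\vartheta}$ norms stay bounded, which contradicts maximality.
\end{proof}

Let $\langle f\rangle_{z,s}=s^{-N-2}\iint_{Q_s(z)}|f|$ and $\M_rf(z)=\sup_{s\le r}\langle f\rangle_{z,s}$. The parabolic maximal operator $\M=\M_\infty$ is bounded on $L^q$ for $q>1$. The next lemma uses Hedberg's argument \cite{H}.

\begin{lemma}\label{hed}
Let $T<T_{\max}$ and $m\ge1$, and suppose that
\begin{equation}\label{mor}
\iint_{Q_r(z)}u^2\le m^2r^{N-2}\qquad\text{for all }z\in\bar\Omega\times(0,T],\ r\le1 .
\end{equation}
Then for the same $z$ and $r$, with $C$ independent of $m$ and $T$,
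\begin{equation}\label{g}
g^2(z)\le Cm\,\M_ru(z)+Cm^2r^{-2},\qquad\iint_{Q_r(z)}g^4\le Cm^4r^{N-2}.
\end{equation}
\end{lemma}

\begin{proof}
The Neumann heat kernel $\Gamma$ obeys $\Gamma+\sqrt t\,|\nabla_x\Gamma|\le Ct^{-N/2}e^{-c|x-y|^2/t}$ for $t\le1$, and $\Gamma+|\nabla_x\Gamma|\le C$ for $t\ge1$. In the variation-of-constants formula for $v(z)$ and $\nabla v(z)$, the contribution from outside $Q_1(z)$ is therefore bounded, by \eqref{mass}. Inside $Q_1(z)$ the kernels are at most $Cd^{-N-1}$, where $d$ is the parabolic distance to $z$. Since $\langle u\rangle_{z,s}\le Cms^{-2}$,
$$g(z)\le C+C\int_0^1\langle u\rangle_{z,s}\,ds\le C\delta\,\M_ru(z)+Cm/\delta\qquad(0<\delta\le r).$$
Minimizing over $\delta$ gives the first estimate. The second follows from the maximal theorem, applied to $u1_{Q_{2r}(z)}$.
\end{proof}

To \emph{rescale at $(z,r)$}, where $z=(x,t)$ and $r\le1$, means to evaluate
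$$r^2u,\quad r^2a,\quad v,\quad w,\quad\rho,\quad rg$$
at $(x+ry,t+r^2s)$. We keep the names of the functions, call the new variables $(x,t)$ again, and write $Q_R=Q_R(0,0)$. Balls are intersected with the rescaled domain. Then
\begin{equation}\label{sc}
\begin{aligned}
u_t&=\nabla\cdot(\rho\nabla a-\chi u\nabla v)-\mu u^2+\mu r^2(1-w)u,\qquad \tau v_t=\Delta v-r^2v+u,\\
w_t&=-\eta uw-r^2vw+\eta r^2w(1-w),
\end{aligned}
\end{equation}
with zero flux on the boundary, and
\begin{equation}\label{rho}
g=r+rv+|\nabla v|,\qquad1\le\rho\le C,\qquad-C(u+rg)\le\rho_t\le Cr^2 .
\end{equation}
Fix $t_*\in(0,T_{\max})$. Choose $r_0\le\min\{\frac12,\sqrt{t_*/2}\}$ so small that for $r\le r_0$ the rescaled sets $B_R\cap\Omega$, $1\le R\le2$, are star-shaped with respect to a ball of radius $\frac14$. The Sobolev and Poincar\'e inequalities then hold on them with uniform constants. We call $(z,r)$ \emph{admissible} if $r\le r_0$ and $r^2\le t<T_{\max}$. Cut-off functions need not vanish on $\partial\Omega$ or at the top time of a cylinder.

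\begin{lemma}\label{basic}
Let $\Phi\ge0$ be convex on $[0,\infty)$, with $\Phi'$ locally Lipschitz, and let $\phi\ge0$ be a smooth cut-off function. In rescaled variables, with $\Phi=\Phi(a)$ and $C$ independent of $\Phi$ and $\phi$,
\begin{equation}\label{E}
\begin{aligned}
&\frac d{dt}\int\rho\Phi\phi^2+\frac12\int\Phi''|\nabla a|^2\phi^2+\mu\int\Phi'u^2\phi^2\\
&\quad\le C\int\Big(\frac{\Phi'^2}{\Phi''}|\nabla\phi|^2+\Phi\phi|\phi_t|\Big)+C\int\big(a^2\Phi''g^2+r^2a|\Phi'|\big)\phi^2+\int(\Phi-a\Phi')\rho_t\phi^2 .
\end{aligned}
\end{equation}
The quotient is read as $0$ where $\Phi'=0$.
\end{lemma}

\begin{proof}
We have $(\rho\Phi)_t=\Phi'u_t+(\Phi-a\Phi')\rho_t$. After multiplication by $\phi^2$ and one integration by parts, the flux contributes
$$-\int\rho(\nabla a-\chi a\nabla v)\cdot\big(\Phi''\phi^2\nabla a+2\Phi'\phi\nabla\phi\big).$$
Apply Young's inequality to the three mixed products.
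\end{proof}

\begin{lemma}\label{moser}
Rescale at an admissible pair. Let $\theta\le1$, and assume $\|u+g^2\|_{L^{(N+3)/2}(Q_\theta)}\le L$. If $\Psi\ge1$ is smooth and convex and $a|\Psi'|+a^2\Psi''\le2\Psi$, then
$$\sup_{Q_{\theta/2}}\Psi(a)\le C(L,\theta)\iint_{Q_\theta}\Psi(a).$$
\end{lemma}

\begin{proof}
For $p\ge2$, \eqref{E} with $\Phi=\Psi^p$ and \eqref{rho} give
$$\frac d{dt}\int\rho\Psi^p\phi^2+\int|\nabla\Psi^{p/2}|^2\phi^2\le C\int\Psi^p\big(|\nabla\phi|^2+\phi|\phi_t|\big)+Cp^2\int(u+g^2)\Psi^p\phi^2 .$$
By H\"older's inequality and the parabolic Sobolev inequality, for $\theta/2\le R<R'\le\theta$,
$$\|\Psi^p\|_{L^{(N+2)/N}(Q_R)}\le C(L)p^2(R'-R)^{-2}\|\Psi^p\|_{L^{(N+3)/(N+1)}(Q_{R'})}.$$
Since $\frac{N+3}{N+1}<\frac{N+2}N$, Moser's iteration \cite{Mo} applies. The usual interpolation and absorption over nested cylinders lowers the exponent on the right to $1$.
\end{proof}

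We shall use the local energy estimate for $\tau V_t=\Delta V+U$, obtained by testing the differentiated equation with $\phi^2\nabla V$. On $Q_R=B_R\times(-R^2,0)$ it reads
\begin{equation}\label{en}
\operatorname*{ess\,sup}_{-R^2<t<0}\int_{B_R}|\nabla V|^2+\iint_{Q_R}|D^2V|^2\le C(N,\tau)\iint_{Q_{2R}}\big(U^2+R^{-2}|\nabla V|^2\big).
\end{equation}
Under \eqref{crit}, the right-hand side is at most $CR^{N-2}$ for every center.

\begin{lemma}\label{comp}
Let $z_n=(x_n,t_n)$ with $t_n\ge t_*$, let $r_n\to0$, and let \eqref{mor} hold with $T=t_n$ and $m=m_n\ge1$. Denote the rescalings at $(z_n,r_n)$ by $u_n,v_n,\dots$, and put $U_n=u_n/m_n$, $V_n=v_n/m_n$. Along a subsequence the rescaled domains converge to a set $D$, which is $\R^N$ or a half-space. Extended by zero,
$$U_n\rightharpoonup U,\qquad\nabla V_n\to\nabla V\qquad\text{in }L^2(B_R\times(-R^2,0))\text{ for every }R .$$
After even reflection across $\partial D$, the pair $(U,V)$ satisfies $U\ge0$, \eqref{crit}, and $\tau V_t=\Delta V+U$ weakly in $\R^N\times(-\infty,0)$.
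\end{lemma}

\begin{proof}
By Lemma \ref{hed}, $\iint_{Q_R(z)}(U_n^2+(g_n/m_n)^4)\le CR^{N-2}$ for $R\le1/r_n$. In particular $r_n^2V_n\to0$ in $L^4(Q_R)$. Weighted means of $V_n$ over a fixed interior ball have time derivatives which are locally bounded in $L^2$. By Poincar\'e's inequality, $V_n$ is thus bounded in $L^2(Q_R)$ after subtraction of a constant.

On interior cylinders, \eqref{en} bounds $\nabla V_n$ in $L^2(H^1)$, and the equation bounds $\partial_t\nabla V_n$ in $L^2(H^{-1})$. The Aubin--Lions lemma gives strong convergence there, and the $L^4$ bound extends it up to the boundary. The limit satisfies the weak Neumann formulation on $D$, that is, the weak formulation with test functions which need not vanish on $\partial D$. Hence its even reflection is a weak solution in $\R^N$.
\end{proof}

Finally we recall \cite[Definition 3.4]{Fuest}. Let $p>1$ and $\mu_0>0$. Let $F,G\in C^2$ and $K\in C^1$ be functions of $(U,W)\in[0,\infty)^2\setminus\{0\}$, homogeneous of degrees $p$, $p$ and $p-1$. For $\zeta,X\in\R^N$, a symmetric matrix $H$ and $W=|\zeta|^2$, put
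\begin{align*}
J={}&-F_{UU}|X|^2-2\big(1+\tfrac1\tau\big)F_{UW}X\cdot H\zeta-\tfrac4\tau F_{WW}|H\zeta|^2-\tfrac2\tau F_W|H|^2\\
&+\big(\tfrac2\tau F_W-F_U+G_U\big)X\cdot\zeta+(G-UF_U)\tr H+2G_W\,\zeta\cdot H\zeta\\
&+K\big((\tr H)^2-|H|^2\big)+(K_UX+2K_WH\zeta)\cdot\big((\tr H)\zeta-H\zeta\big).
\end{align*}
The triple is \emph{$(N,\tau,p,\mu_0)$-good} if $F>0$ and, for some $\varepsilon>0$ and all $U>0$, $\zeta$, $X$, $H$,
\begin{equation}\label{good}
J-\mu_0U^2F_U\le-\varepsilon\big((U+W)^{p-2}|X|^2+(U+W)^{p-1}|H|^2\big).
\end{equation}
Taking $X=0$ and $H=0$ shows that $F_U\ge0$, so $\mu_0$ may be increased. By \cite[Section 6]{Fuest}, a $(3,1,p,0.2205)$-good triple exists for some $p>\frac32$.

\section{Proof of the main results}

If the Morrey norm of $u$ were unbounded, both $u_t$ and the diffusion would drop out of the first equation after rescaling. We begin with the resulting limit problem.

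\begin{lemma}\label{L0}
Let $N\le4$, or let {\rm(A1)} or {\rm(A2)} hold. Suppose that $U\ge0$ and $V$ satisfy \eqref{crit} and, in the sense of distributions on $\R^N\times(-\infty,0)$,
\begin{equation}\label{inv}
\chi\nabla\cdot(U\nabla V)\le-\mu U^2,\qquad\tau V_t=\Delta V+U .
\end{equation}
Then $U=0$.
\end{lemma}

\begin{proof}
The case $\chi=0$ is trivial. Otherwise we multiply $(U,V)$ by $\chi$ and so assume $\chi=1$. Put $W=|\nabla V|^2$ and $H=D^2V$. Note that $W=0$ implies $U=0$, by \eqref{inv}.

\emph{The case $N\le4$.} Let $I$ be a bounded time interval, and let $\phi_R(x)$ cut off between $B_R$ and $B_{2R}$. By \eqref{inv} and \eqref{en},
$$\mu\int_I\int U^2\phi_R^2\le2\int_I\int U\phi_R|\nabla V||\nabla\phi_R|\le C_IR^{\frac{N-4}2}\Big(\int_I\int_{|x|>R}U^2\phi_R^2\Big)^{1/2}.$$
Letting $R\to\infty$ shows first that $U\in L^2(\R^N\times I)$, and then that $U=0$.

\emph{The case {\rm(A1)}.} Since $|H|^2\ge(\Delta V)^2/N$,
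$$\tfrac12(\tau\partial_t-\Delta)W=\nabla\cdot(U\nabla V)-U\Delta V-|H|^2\le-\mu U^2-U\Delta V-\tfrac1N(\Delta V)^2\le0 .$$
The mean of $W$ over $Q_R(z)$ is $O(R^{-2})$. The mean value inequality gives $W=0$.

\emph{The case {\rm(A2)} with $N\ge5$.} We first extract a quadratic form from \eqref{good}. Let $\zeta=e$ be a unit vector, put $h=e\cdot He$, replace $(U,X,H)$ by $\delta(U,X,H)$, and let $\delta\to0$. The terms of order $\delta$ are linear in $(X,H)$ and must vanish. Hence $G=G_W=0$ and $F_U=\frac2\tau F_W+G_U$ at $(0,1)$.

Let $\beta$ and $k$ be the values of $G_U$ and $K$ at $(0,1)$, divided by $\frac2\tau F_W(0,1)>0$. By homogeneity, $F_{WW}=(p-1)F_W$, $G_{UW}=(p-1)G_U$ and $K_W=(p-1)K$ at this point. The terms of order $\delta^2$ with $X=0$ therefore give $P_1\ge c|H|^2$, where
\begin{align*}
P_0&=(1+k)|H|^2-k(\tr H)^2+U\tr H+\mu(1+\beta)U^2,\\
P_1&=P_0+2(p-1)\big((1+k)|He|^2-kh\tr H-\beta Uh\big).
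\end{align*}
The presence of the term $U\tr H$ forces $1+\beta>0$, so $P_1$ is positive definite in $(U,H)$. Take $U=0$, and choose first a traceless $H\ne0$ with $He=0$ and then $H=\mathrm{Id}$. This gives $-1<k<\frac1{N-1}$, so $P_0(0,\cdot)$ is positive definite. Put
$$\lambda=\frac1{2(1-k(N-2))}>0,\qquad\beta_0=(1+k)\lambda>0,\qquad P_2=P_0-2\beta_0Uh .$$
The strictly convex function $P_2(1,\cdot)$ has its critical point at $H=-\lambda(\mathrm{Id}-e\otimes e)$. There $He=0$, so that $P_2=P_1>0$. Thus $P_2$ is positive definite. So is $P_3=P_0+\mu\beta_0U^2\ln\Lambda$ for a large $\Lambda>1$, which we fix.

For $L>0$ we introduce the bounded Lipschitz weights
$$\omega(W)=\min\{W,L\}^{p-1},\qquad\tilde\omega(W)=\big(1+\beta+\beta_0\ln\min\{\max\{W/L,1\},\Lambda\}\big)\omega(W),$$
and we put $\Theta(W)=\int_0^W\omega$. With $e=\nabla V/|\nabla V|$, the following hold in distributions:
\begin{align*}
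\tfrac\tau2\partial_t\Theta&=\nabla\cdot\big(\omega(H+U\,\mathrm{Id})\nabla V\big)-\omega\big(|H|^2+U\tr H\big)-2W\omega'\big(|He|^2+Uh\big),\\
0&\le-\nabla\cdot(\tilde\omega U\nabla V)+2W\tilde\omega'Uh-\mu\tilde\omega U^2,\\
0&=-\nabla\cdot\big(\omega((\tr H)\mathrm{Id}-H)\nabla V\big)+\omega\big((\tr H)^2-|H|^2\big)+2W\omega'\big(h\tr H-|He|^2\big).
\end{align*}
To justify them, let $\psi\ge0$ be a test function and note that $\Xi=\psi\omega\nabla V\in L^2(H^1)$. The first line is the equation for $\nabla V$ tested with $\Xi$. The third is the identity $\int\Delta V\,\nabla\cdot\Xi=\int H:\nabla\Xi$. For the second, test \eqref{inv} at almost every time with mollifications $(\psi\tilde\omega)_\delta$. Since $\psi\tilde\omega\in L^\infty$, $\nabla V\in H^1_{loc}$ and $\nabla V\cdot\nabla(\psi\tilde\omega)\in L^2$, the commutator lemma \cite[Lemma II.1]{DL} gives $\nabla V\cdot\nabla(\psi\tilde\omega)_\delta\to\nabla V\cdot\nabla(\psi\tilde\omega)$ in $L^2$, which suffices.

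Add the first two lines and $k$ times the third. The terms which are not divergences are at most $-\omega P_1$, $-\omega P_2$ and $-\omega P_3$ on $\{W\le L\}$, $\{L<W\le\Lambda L\}$ and $\{W>\Lambda L\}$, respectively. Hence, with constants independent of $L$,
$$\tfrac\tau2\partial_t\Theta\le\nabla\cdot\mathcal J-c\,\omega(|H|^2+U^2),\qquad|\mathcal J|\le C\omega|\nabla V|(|H|+U).$$
The function $f=\sqrt{\omega W}$ satisfies $f^2/p\le\Theta\le f^2$ and $|\nabla f|^2\le C\omega|H|^2$. So for $R<R'\le2R$ and every center,
\begin{equation}\label{cacc}
\operatorname*{ess\,sup}_{-R^2<t<0}\int_{B_R}f^2+\iint_{Q_R}|\nabla f|^2\le\frac C{(R'-R)^2}\iint_{Q_{R'}}f^2 .
\end{equation}
With the Sobolev inequality this is a reverse H\"older inequality for $f^2$. As in Lemma \ref{moser}, the exponent on its right-hand side can be lowered, here to $1/p$. Since $f^{2/p}\le W$, we obtain $\langle f^2\rangle_{z,R}\le C\langle W\rangle_{z,2R}^p\le CR^{-2p}$. The right-hand side of \eqref{cacc} with $R'=2R$ is therefore $O(R^{N-2p})$. As $p>N/2$, we conclude that $W=0$.
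\end{proof}

\begin{remark}
For $N\ge5$ some condition on $\mu$ is needed in Lemma \ref{L0}. Indeed, $U=|x|^{-2}$ and $V=-\frac1{N-2}\ln|x|$ satisfy \eqref{crit} and \eqref{inv} whenever $\mu\le\frac{N-4}{N-2}\chi$.
\end{remark}

\begin{lemma}\label{morrey}
Under the assumptions of Theorem \ref{T2}, \eqref{mor} holds with some $m$ independent of $T<T_{\max}$.
\end{lemma}

\begin{proof}
Otherwise there are times $T_n$ for which the best constants $m_n$ in \eqref{mor} tend to infinity. Choose $z_n\in\bar\Omega\times(0,T_n]$ and $r_n\le1$ with $\iint_{Q_{r_n}(z_n)}u^2\ge\frac12m_n^2r_n^{N-2}$. Then $r_n\to0$ by \eqref{mass}. Also $t_n\ge t_*$ for large $n$, because $u$ is bounded for $t\le t_*$. We apply Lemma \ref{comp} and put $A_n=a_n/m_n$. Note that $\iint_{Q_1}U_n^2\ge\frac12$.

Let $0\le\psi\in C_c^\infty(\R^N\times(-\infty,0])$ be supported in $B_R\times(-R^2,0]$. Test the first equation of \eqref{sc} with $\psi/m_n^2$, and drop the nonnegative term at $t=0$. This yields
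\begin{equation}\label{test}
\mu\iint U_n^2\psi\le\chi\iint U_n\nabla V_n\cdot\nabla\psi-I_n+o(1),\qquad I_n=\frac1{m_n}\iint\rho_n\nabla A_n\cdot\nabla\psi .
\end{equation}
We claim that $I_n\to0$. Fix $L>0$ and use \eqref{E} with $\Phi(0)=0$ and $\Phi'(a)=\ell a/(\ell+a)$, where $\ell=Lm_n$. Then
$$\Phi''=\frac{\ell^2}{(\ell+a)^2},\qquad\frac{\Phi'^2}{\Phi''}=a^2,\qquad\Phi\le a\Phi'\le\min\{a^2,\ell a\},\qquad a^2\Phi''\le\min\{\ell^2,\ell a\}.$$
After integration in time, the term $a^2\Phi''g^2$ contributes at most $C_Rm_n^4\min\{L^2,L\}$. All other terms on the right are $O(m_n^3)$. Therefore
\begin{equation}\label{log}
\limsup_{n\to\infty}\frac1{m_n^2}\iint_{Q_R}\frac{|\nabla A_n|^2}{(L+A_n)^2}\le C_R\min\{1,1/L\}.
\end{equation}
Now let $L>1$. By \eqref{log} and the Cauchy--Schwarz inequality, the set $\{A_n\ge L\}$ contributes at most $C_\psi L^{-1/2}+o(1)$ to $|I_n|$. By \eqref{log} with $1/L$ in place of $L$, the set $\{A_n\le1/L\}$ contributes at most $C_\psi L^{-1}+o(1)$. With $\tilde A_n=\min\{\max\{A_n,1/L\},L\}$, what remains is
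$$\frac1{m_n}\iint\nabla\tilde A_n\cdot\nabla\psi+\frac1{m_n}\iint(\rho_n-1)\nabla\tilde A_n\cdot\nabla\psi .$$
The first term is $O(L/m_n)$, by an integration by parts. For the second we use the tissue equation. It gives $\eta u_nw_n\le-\partial_tw_n+C$, hence $\iint_{Q_R}u_nw_n\le C_R$, and so
$$\iint_{Q_R\cap\{A_n>1/L\}}(\rho_n-1)^2\le\frac{CL}{m_n}\iint_{Q_R}u_nw_n\to0 .$$
By \eqref{log}, $\nabla\tilde A_n/m_n$ is bounded in $L^2(Q_R)$, so the second term tends to zero as well. Letting $L\to\infty$ proves the claim.

Thus \eqref{test} gives
$$\mu\limsup_{n\to\infty}\iint U_n^2\psi\le\chi\int_{-\infty}^0\int_DU\nabla V\cdot\nabla\psi .$$
By weak lower semicontinuity, the reflected limit satisfies \eqref{inv}. Lemma \ref{L0} shows that $U=0$. But then the last inequality contradicts $\iint_{Q_1}U_n^2\ge\frac12$.
\end{proof}

In the next four lemmata we keep the assumptions of Theorem \ref{T2}, and constants may depend on $m$. We call an admissible pair $(z,r)$ \emph{$\sigma$-quiet} if
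$$\big|\{r^2a>\sigma\}\cap Q_r(z)\big|\le\sigma r^{N+2}.$$

\begin{lemma}\label{eps}
There are $\varepsilon\in(0,\frac12)$ and $C_0>0$ such that, after rescaling at any $\varepsilon$-quiet pair,
$$\|u+g^2\|_{L^{(N+3)/2}(Q_{1/32})}\le C_0\qquad\text{and}\qquad a(0,0)\le C_0 .$$
\end{lemma}

\begin{proof}
Let $q=N+3$ and
$$E(z,r)=r^{-N-2}\iint_{Q_r(z)}\min\{(r^2a)^2,(r^2a)^q\}.$$
By Lemma \ref{morrey}, $E(z,r)\le C$. Rescale at an admissible pair $(z,r)$, and write $E=E(z,r)$ and $b=\min\{a,1\}$. By \eqref{g}, on $Q_{1/2}$ we have
$$u+g^2\le C(1+h),\qquad h=u1_{\{a>1\}}+\M\big(u1_{\{a>1\}\cap Q_1}\big),\qquad\iint_{Q_{1/2}}h^2\le CE .$$
Define $\Phi$ by $\Phi(0)=\Phi'(0)=0$, with $\Phi''=a^{q-2}$ for $a\le1$ and $\Phi''=a^{-3/2}$ for $a>1$. Then
$$\Phi+a\Phi'+\Phi'^2/\Phi''\le C\min\{a^q,a^{3/2}\},\qquad a^2\Phi''+|\Phi-a\Phi'|\le C\min\{a^q,a^{1/2}\}.$$
For a cut-off supported in $Q_{1/2}$, the time integral of the right-hand side of \eqref{E} is therefore at most $CE$. Since $\Phi\ge cb^q$ and $\Phi''|\nabla a|^2\ge c|\nabla b^{q/2}|^2$, the Sobolev inequality gives
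\begin{equation}\label{s1}
\iint_{Q_{1/4}}b^{q(N+2)/N}\le CE^{(N+2)/N}.
\end{equation}
Next we use \eqref{E} with $\Phi((a-\frac12)_+)$, whose derivative is bounded below for $a\ge1$, and we keep the logistic term. With $S=\{a>\frac12\}\cap Q_{1/4}$, H\"older's inequality gives
\begin{equation}\label{s2}
\iint_{Q_{1/8}\cap\{a>1\}}a^2\le C\iint_S\big(a^{3/2}+a^{1/2}h\big)\le C|S|^{1/4}E^{3/4}.
\end{equation}
By \eqref{s1}, $|S|\le CE^{1+2/N}$ and $\iint_{Q_\theta}b^q\le C\theta^2E$ for $\theta\le\frac18$. Hence
\begin{equation}\label{s3}
E(z,\theta r)\le\theta^{2q-N-2}\iint_{Q_\theta}b^q+\theta^{2-N}\iint_{Q_\theta\cap\{a>1\}}a^2\le C\theta^{N+6}E+C\theta^{2-N}E^{1+\frac1{2N}}.
\end{equation}
We fix first $\theta$ and then $\varepsilon_0$ such that $E\le\varepsilon_0$ implies $E(z,\theta r)\le\theta^{N+4}E$. By iteration, $E(z,r)\le\varepsilon_0$ implies $E(z,sr)\le Cs^{N+4}$ for all $s\le1$.

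Now let $(z,r)$ be $\varepsilon$-quiet. Then $|S|+\iint_{Q_1}b^q\le C\varepsilon$. So \eqref{s2} and the first inequality of \eqref{s3} give $E(z,r/8)\le C\varepsilon^{1/4}$. For small $\varepsilon$ it follows that $E(z',r/16)\le\varepsilon_0$ for every $z'\in\overline{Q_{r/16}(z)}$. Covering $Q_{1/16}$ by $Cs^{-N-2}$ cylinders of radius $s$, we obtain in rescaled variables
$$\big|\{a>s^{-2}\}\cap Q_{1/16}\big|\le Cs^{N+4}\qquad(s\le\tfrac1{16}).$$
Thus $u$ is bounded in $L^{(N+3)/2}(Q_{1/16})$. By \eqref{g}, $g^2$ is bounded in $L^{(N+3)/2}(Q_{1/32})$. Lemma \ref{moser} with $\Psi=1+a$ completes the proof.
\end{proof}

The following lower bound adapts the logarithmic estimates of Nash \cite{Na} and Moser \cite{Mo}. It relies on the fact that $\rho_t$ is bounded from above.

\begin{lemma}\label{low}
If $(z,r)$ is admissible and not $\frac\varepsilon2$-quiet, then $a(z)\ge cr^{-2}$.
\end{lemma}

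\begin{proof}
Since $a$ is bounded on $Q_r(z)$, the pair $(z,2^{-j}r)$ is $\frac\varepsilon2$-quiet for all large $j$. We may replace $r$ by the smallest $2^{-j}r$ for which it is not. Then $(z,r/2)$ is $\varepsilon$-quiet. After rescaling at $(z,r)$, Lemma \ref{eps} bounds $u+g^2$ in $L^{(N+3)/2}(Q_{1/64})$.

Let $\kappa_N$ be the volume of the unit ball of $\R^N$, and fix $\theta\le\frac1{64}$ with $\kappa_N\theta^2\le\frac\varepsilon8$. As $|\{a>\frac\varepsilon2\}\cap Q_1|>\frac\varepsilon2$, the set
$$\mathcal T=\big\{t\in(-1,-\theta^2):\ |\{a(t)>\tfrac\varepsilon2\}\cap B_1|\ge\tfrac\varepsilon8\big\}$$
has measure at least $\varepsilon/(4\kappa_N)$.

For $\delta>0$ let $\Phi(a)=\ln(1+\frac1{a+\delta})$. Then $\Phi'^2\le\Phi''$, $a|\Phi'|\le1$ and $a^2\Phi''\le1$. Moreover $\Phi\rho_t\le C\Phi$, by \eqref{rho}. Let $\phi(x)$ be a radially nonincreasing cut-off between $B_1$ and $B_2$, and put $y=\int\rho\Phi\phi^2$. By \eqref{E},
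$$y'+\frac12\int|\nabla\Phi(a)|^2\phi^2\le Cy+\beta(t),\qquad\beta=C\int_{B_2}(1+u+g^2),\qquad\int_{-1}^0\beta\le C .$$
For $t\in\mathcal T$, the function $\Phi(a)$ is bounded on a subset of $B_1$ of measure at least $\frac\varepsilon8$. Poincar\'e's inequality gives $\int_{B_s}\Phi^2\le C+C\int_{B_s}|\nabla\Phi(a)|^2$ for $1\le s\le2$. Integrating in $s$ against $-d(\phi^2)$, we find $y^2\le C+C\int|\nabla\Phi(a)|^2\phi^2$. After enlarging $\beta$ by a constant, we thus have
$$y'\le C_1y+\beta-c1_{\mathcal T}y^2 .$$
The function $Y=e^{-C_1(t+1)}y+\int_t^0\beta$ therefore satisfies $Y'\le-c1_{\mathcal T}(Y-C)_+^2$. Hence $y\le C$ on $(-\theta^2,0)$, whatever $\delta$ and $y(-1)$ are. Lemma \ref{moser} with $\Psi=1+\Phi$ gives $\Phi(a(0,0))\le C$, and we let $\delta\to0$.
\end{proof}

\begin{lemma}\label{depl}
There is $\gamma>0$ such that $w\le C(1+u)^{-\gamma}$ in $\bar\Omega\times(0,T_{\max})$.
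\end{lemma}

\begin{proof}
It suffices to consider points $(x,t)$ with $t\ge t_*$ at which $\lambda=a(x,t)>C_0/r_0^2$. By Lemma \ref{eps}, the pair $((x,t),r)$ is not $\varepsilon$-quiet if $C_0/\lambda<r^2\le r_0^2$. Let $\kappa=\min\{1,\varepsilon/(2\kappa_N)\}$. Moving the cylinder back in time by $\kappa r^2$ removes a set of measure at most $\frac\varepsilon2r^{N+2}$. So the admissible pair $((x,t-\kappa r^2),r)$ is not $\frac\varepsilon2$-quiet, and Lemma \ref{low} yields
$$u(x,t-s)\ge\frac cs\qquad\text{for }\kappa C_0/\lambda<s\le\kappa r_0^2 .$$
Since $w_t\le\eta w(1-u)$, we conclude that
$$w(x,t)\le C\exp\Big(-\eta\int_0^{\kappa r_0^2}u(x,t-s)\,ds\Big)\le C\lambda^{-\eta c}.\qedhere$$
\end{proof}

\begin{lemma}\label{blow}
If $u$ is unbounded, then \eqref{anc} has a critical ancient solution with $U\not\equiv0$.
\end{lemma}

\begin{proof}
Choose $z_n=(x_n,t_n)$ with $\lambda_n=a(z_n)=\max_{\bar\Omega\times[0,t_n]}a\to\infty$, and rescale at $(z_n,r_n)$ with $r_n=\lambda_n^{-1/2}$. Then $a_n\le1=a_n(0,0)$, and $g_n\le C$ by \eqref{g}. Lemma \ref{comp}, with the constant factor $m$ restored, gives $u_n\rightharpoonup U$ and $\nabla v_n\to\nabla V$. The limits are bounded and satisfy \eqref{crit}. For fixed $R$ with $R^2>C_0$, the pair $(z_n,Rr_n)$ is not $\varepsilon$-quiet. Hence $\iint_{Q_R}u_n\ge c$, and so $U\not\equiv0$.

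Inequality \eqref{E} with $\Phi=a^2$ and with $\Phi=(\delta-a)_+^2$ gives, for every $R$ and $\delta\in(0,1)$,
$$\iint_{Q_R}|\nabla a_n|^2\le C_R,\qquad\iint_{Q_R\cap\{a_n<\delta\}}|\nabla a_n|^2\le C_R\delta^2 .$$
On $\{a_n\ge\delta\}$, Lemma \ref{depl} gives $\rho_n-1\le C(\lambda_n\delta)^{-\gamma}\to0$. Consequently $u_n-a_n\to0$ uniformly, and $(\rho_n-1)\nabla a_n\to0$ in $L^2(Q_R)$.

On interior cylinders $\partial_tu_n$ is bounded in $L^2(H^{-1})$, so spatial mollifications of $u_n$ are precompact in $L^2$. Mollification at scale $s$ changes $u_n=a_n+o(1)$ by at most $Cs+o(1)$ in $L^2$. Hence $u_n\to U$ strongly in $L^2$, and by boundedness this holds up to the boundary. Also $\rho_n\nabla a_n\rightharpoonup\nabla U$.

We can now pass to the limit in the weak Neumann formulation of \eqref{sc}. After reflection, $(U,V)$ is a weak solution of \eqref{anc} with $U$ and $\nabla V$ bounded. It is smooth by interior regularity.
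\end{proof}

It remains to exclude such solutions. In case (A1) we use the comparison function of Jiang \cite{Jiang}, which extends that of Winkler \cite{W}, and his idea of trapping $V$ between two heat equations. In case (A2) we localize the identity of Fuest \cite{Fuest}.

\begin{lemma}\label{liou}
Under each of {\rm(A1)--(A4)}, every critical ancient solution has $U\equiv0$.
\end{lemma}

\begin{proof}
Put $W=|\nabla V|^2$. By interior regularity, all derivatives of $U$ and $V$ of positive order are bounded. We test the first equation of \eqref{anc} with a cut-off between $Q_R$ and $Q_{2R}$, centered at any point $(x,t)$. By \eqref{crit},
\begin{equation}\label{m1}
\int_{B_R(x)}U(t)+\mu\iint_{Q_R}U^2\le CR^{\frac{N-2}2}\|U\|_{L^2(Q_{2R}\setminus Q_R)}\le CR^{N-2}.
\end{equation}

\emph{The case {\rm(A4)}.} Here $U\in L^2(\R^2\times(-\infty,0))$ by \eqref{crit}. So the middle term in \eqref{m1} tends to zero as $R\to\infty$.

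\emph{The case {\rm(A1)}.} The function $y=V_t-\Delta V+\frac\chi2W$ satisfies
$$(\tau\partial_t-\Delta)y=-\chi|D^2V|^2-\chi U\Delta V-\mu U^2\le0 .$$
By \eqref{crit} and \eqref{en}, $\langle y\rangle_{z,R}=O(R^{-2})$, so $y\le0$. Thus $V_t\le\Delta V\le\tau V_t$. Let $\Gamma_T$ denote the heat kernel of $\R^N$. By comparison,
\begin{equation}\label{osc}
V(x,t)-V(x',t)\le\int\big(\Gamma_T(x-\cdot)-\Gamma_{T/\tau}(x'-\cdot)\big)V(\cdot,t-T)\qquad(T>0).
\end{equation}
By \eqref{en} and Poincar\'e's inequality, the mean oscillation of $V(\cdot,t-T)$ is bounded uniformly over all balls and times. The kernel in \eqref{osc} has integral zero and Gaussian decay, so the right-hand side is at most $C$ for $T\ge|x-x'|^2$. Hence $\omega=\sup_t\operatorname{osc}V(\cdot,t)$ is finite. Letting $T\to\infty$ in \eqref{osc} now gives $\omega\le\frac12\|\Gamma_1-\Gamma_{1/\tau}\|_{L^1}\,\omega$. The factor is less than $1$, so $\omega=0$. Then $0\le U=\tau V_t\le0$.

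In the two remaining cases we may assume $\chi>0$, and then normalize to $\chi=1$.

\emph{The case {\rm(A2)}.} Suppose $U\not\equiv0$. Then $U>0$, by the strong maximum principle and forward uniqueness. Evaluate $J$ at $\zeta=\nabla V$, $X=\nabla U$ and $H=D^2V$. A direct computation gives
\begin{gather*}
\partial_tF(U,W)=J-\mu U^2F_U+\nabla\cdot\mathcal J,\\
\mathcal J=F_U\nabla U+\tfrac1\tau F_W\nabla W-G\nabla V-K(\Delta V\,\nabla V-D^2V\,\nabla V).
\end{gather*}
Let $Y=U+W$, $f=Y^{p/2}$ and $\mathcal D=Y^{p-2}|\nabla U|^2+Y^{p-1}|D^2V|^2$. By homogeneity, $0<F\le CY^p$, $|\nabla f|^2\le C\mathcal D$ and $|\mathcal J|\le Cf\mathcal D^{1/2}+CY^{p+1/2}$. So \eqref{good} and Young's inequality give, for each $\delta>0$,
\begin{equation}\label{f1}
\iint_{Q_{2R}}|\nabla f|^2\le C\iint_{Q_{4R}}\big(R^{-2}Y^p+R^{-1}Y^{p+\frac12}\big)\le\delta\iint_{Q_{4R}}Y^{p+1}+C_\delta R^{N-2p}.
\end{equation}
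By \eqref{m1} and \eqref{en}, $\int_{B_s(x)}Y\le Cs^{N-2}$ at every time. Hence $f\le Cs^{-p}$ on at least half of $B_s(x)$. Let $h$ be the spatial maximal function of $|\nabla f|1_{B_{2R}}$. For $x\in B_R$ and $s\le R$, the mean of $|f-f(x)|$ over $B_s(x)$ is at most $Csh(x)$. Therefore $f(x)\le Csh(x)+Cs^{-p}$. Minimizing over $s$ gives
$$Y^{p+1}\le Ch^2+CR^{-2p-2}\qquad\text{on }B_R .$$
The quantity $Z(R)=\sup_z\iint_{Q_R(z)}Y^{p+1}$ is finite, and $Z(4R)\le CZ(R)$ by covering. The maximal theorem and \eqref{f1} yield $Z(R)\le C\delta Z(R)+C_\delta R^{N-2p}$. For small $\delta$ we obtain $Z(R)\le CR^{N-2p}\to0$ as $R\to\infty$, a contradiction.

\emph{The case {\rm(A3)}.} Let $\tau\ge1$. After a change of the time unit,
\begin{equation}\label{slow}
\tau^{-1}U_t=\Delta U-\nabla\cdot(U\nabla V)-\mu U^2,\qquad V_t=\Delta V+U .
\end{equation}
From now on, constants depend only on $\mu$ (that is, on the original $\mu/\chi$). Put
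$$m^2=\sup_{z,R}R^{2-N}\iint_{Q_R(z)}U^2<\infty ,$$
and suppose that $m>0$. The integral $\int_{-\infty}^t\nabla\Gamma_{t-s}*U(s)\,ds$ is bounded in modulus by $C\int_0^\infty\langle U\rangle_{z,s}\,ds$, and it can be estimated as in Lemma \ref{hed}. Its difference from $\nabla V$ is caloric, with means $O(R^{-1})$ over $Q_R$, and hence vanishes. With \eqref{en} we obtain, for all $R$,
\begin{equation}\label{h2}
W\le Cm\,\M_RU+Cm^2R^{-2},\qquad\sup_{x,t}\int_{B_R(x)}W(t)\le Cm^2R^{N-2}.
\end{equation}

We first show that $m$ is small when $\tau$ is large. By translation and scaling we may assume $\iint_{Q_1}U^2\ge m^2/2$. Let $\zeta(t)$ equal $1$ on $[-1,0]$ and $0$ for $t\le-2$. Let $\phi_j(x)$ cut off between $B_{2^j}$ and $B_{2^{j+1}}$, for $j\ge0$. Put $y_j=\iint U^2\zeta^2\phi_j^4$, and let $d_j$ be the part of this integral over $\{2^j\le|x|\le2^{j+1}\}$. Testing \eqref{slow} with $\zeta^2\phi_j^4$ and using \eqref{h2}, we find
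$$y_j\le C\tau^{-1}2^{jN/2}y_j^{1/2}+C(1+m)2^{j(N-4)/2}d_j^{1/2}.$$
Let $k\in\mathbb N$ and $\tau\ge4^k\sqrt k$. Since $N\le4$,
$$y_j\le Ck^{-1/2}y_j^{1/2}+C(1+m)d_j^{1/2}\qquad(0\le j\le k).$$
As $d_k\le y_k$, this gives $y_k\le C(1+m)^2$. As $\sum_{j<k}d_j\le y_k$, some $j<k$ has $d_j\le y_k/k$. For this $j$,
$$m^2/2\le y_j\le C(1+m)^2k^{-1/2}.$$
Thus $m\le Ck^{-1/4}\le1$ once $k$ is large.

Now test \eqref{slow} with $U^2\phi^2$, where $\phi$ cuts off between $Q_R$ and $Q_{2R}$. Young's inequality and \eqref{h2} give
$$\iint_{Q_R}U^4\le C\iint_{Q_{2R}}U^3(W+R^{-2})\le C\iint_{Q_{2R}}U^3\big(m\,\M_RU+R^{-2}\big).$$
By the maximal theorem and covering, the finite quantity $Z(R)=\sup_z\iint_{Q_R(z)}U^4$ satisfies
$$Z(R)\le CmZ(R)+CZ(R)^{3/4}R^{(N-6)/4}.$$
Fix $k$ so large that $Cm\le\frac12$, and put $\tau_0=4^k\sqrt k$. For $\tau\ge\tau_0$ we obtain $Z(R)\le CR^{N-6}\to0$ as $R\to\infty$, which contradicts $m>0$.
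\end{proof}

\begin{proof}[\bf The proof of Theorem \ref{T2}]
The two estimates are Lemmata \ref{morrey} and \ref{depl}. If $u$ is bounded, then $T_{\max}=\infty$ by Lemma \ref{loc}. Otherwise Lemma \ref{blow} applies.
\end{proof}

\begin{proof}[\bf The proof of Theorem \ref{T1}]
Each of (A1)--(A4) implies the hypothesis of Theorem \ref{T2}, and Lemma \ref{liou} rules out its second alternative. Hence $T_{\max}=\infty$ and $u$ is bounded. Uniqueness and the bounds for $v$ and $w$ are contained in Lemma \ref{loc}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Cao} X. Cao, Boundedness in a three-dimensional chemotaxis--haptotaxis model, arXiv:1501.05383.
\bibitem{CL} M. A. J. Chaplain, G. Lolas, Mathematical modelling of cancer invasion of tissue: dynamic heterogeneity, Netw. Heterog. Media 1 (2006), 399--439.
\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.
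\bibitem{Fuest} M. Fuest, Parabolicity helps: logistic damping below the parabolic-elliptic threshold prevents blow-up in the three-dimensional fully parabolic Keller--Segel system, arXiv:2612.39415.
\bibitem{GS} B. Gidas, J. Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, Comm. Partial Differential Equations 6 (1981), 883--901.
\bibitem{H} L. I. Hedberg, On certain convolution inequalities, Proc. Amer. Math. Soc. 36 (1972), 505--510.
\bibitem{HP} M. Hieber, J. Pr\"uss, Heat kernels and maximal $L^p$-$L^q$ estimates for parabolic evolution equations, Comm. Partial Differential Equations 22 (1997), 1647--1669.
\bibitem{Jiang} J. Jiang, An explicit logistic damping criterion for boundedness in a fully parabolic Keller--Segel system, arXiv:2608.03869.
\bibitem{Jin18} C. Jin, Global classical solution and boundedness to a chemotaxis-haptotaxis model with re-establishment mechanisms, Bull. Lond. Math. Soc. 50 (2018), 598--618.
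\bibitem{Jin24} C. Jin, The roles of nonlinear diffusion, haptotaxis and ECM remodelling in determining the global solvability of a cancer invasion model, Proc. Roy. Soc. Edinburgh Sect. A, published online 2024.
\bibitem{JX} H.-Y. Jin, T. Xiang, Negligibility of haptotaxis effect in a chemotaxis-haptotaxis model, arXiv:2009.10423.
\bibitem{KS} E. F. Keller, L. A. Segel, Initiation of slime mold aggregation viewed as an instability, J. Theoret. Biol. 26 (1970), 399--415.
\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov, N. N. Ural'ceva, Linear and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc., 1968.
\bibitem{LWZ} J. Liu, Y. Wang, T. Zhou, Finite time blowup for Keller--Segel equation with logistic damping in three dimensions, arXiv:2504.12231.
\bibitem{MX} B. Mao, T. Xiang, A critical-mass phenomenon in a 2D chemotaxis-haptotaxis system, arXiv:2611.41518.
\bibitem{Mo} J. Moser, A Harnack inequality for parabolic differential equations, Comm. Pure Appl. Math. 17 (1964), 101--134.
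\bibitem{Na} J. Nash, Continuity of solutions of parabolic and elliptic equations, Amer. J. Math. 80 (1958), 931--954.
\bibitem{OTYM} K. Osaki, T. Tsujikawa, A. Yagi, M. Mimura, Exponential attractor for a chemotaxis-growth system of equations, Nonlinear Anal. 51 (2002), 119--144.
\bibitem{PW17} P. Y. H. Pang, Y. Wang, Global existence of a two-dimensional chemotaxis--haptotaxis model with remodeling of non-diffusible attractant, J. Differential Equations 263 (2017), 1269--1292.
\bibitem{PW18} P. Y. H. Pang, Y. Wang, Global boundedness of solutions to a chemotaxis--haptotaxis model with tissue remodeling, Math. Models Methods Appl. Sci. 28 (2018), 2211--2235.
\bibitem{SWY1} F. Shi, W. Wang, G. Yang, Global regularity for the chemotaxis--Stokes system with signal consumption in $\R^3$, arXiv:2609.35204.
\bibitem{SWY2} F. Shi, W. Wang, G. Yang, Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension, arXiv:2612.03707.
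\bibitem{TW14} Y. Tao, M. Winkler, Energy-type estimates and global solvability in a two-dimensional chemotaxis--haptotaxis model with remodeling of non-diffusible attractant, J. Differential Equations 257 (2014), 784--815.
\bibitem{TW19} Y. Tao, M. Winkler, A chemotaxis-haptotaxis system with haptoattractant remodeling: boundedness enforced by mild saturation of signal production, Commun. Pure Appl. Anal. 18 (2019), 2047--2067.
\bibitem{W} M. Winkler, Boundedness in the higher-dimensional parabolic-parabolic chemotaxis system with logistic source, Comm. Partial Differential Equations 35 (2010), 1516--1537.
\bibitem{Z} J. Zheng, A note for global existence of a two-dimensional chemotaxis-haptotaxis model with remodeling of non-diffusible attractant, arXiv:1711.10044; journal version with Y. Ke, Nonlinearity 31 (2018).
\end{thebibliography}

\end{document}
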